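\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Optimal mean-field equations for neural populations with $q$-Gaussian and normal heterogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A population of quadratic integrate-and-fire neurons obeys finitely many mean-field equations if its excitabilities have a rational density, such as a $q$-Gaussian with integer $n=1/(q-1)$. Other densities are usually replaced by rational ones, and the resulting dynamics is checked numerically. Here we determine, for a wide class of analytic densities, how accurately $m$ real variables can reproduce the firing rate for all bounded inputs and all times. We derive equations whose nonlinear error is bounded by the Hankel singular values of the linear response, and we prove a corresponding lower bound for every model with a continuous $m$-dimensional state. For $q$-Gaussians with $2n$ not an integer, the smallest possible error is $\exp[-\pi\sqrt{2(4n-1)m}+o(\sqrt m)]$. For half-integer $n$ it decays exponentially at an explicit rate. For the normal distribution we obtain the error $\Lambda^{-m/2+o(m)}$ with $\Lambda\approx9.28903$, and this base cannot be improved uniformly in the input amplitude.
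\end{abstract}

\maketitle

\section{Introduction}

Replacing a large heterogeneous network by a few macroscopic equations is a basic problem of nonlinear dynamics. Ott and Antonsen~\cite{OA} found such a reduction for globally coupled phase oscillators, and Luke {\it et al}.~\cite{Luke} carried it over to theta neurons. Montbri\'o {\it et al}.~\cite{MPR} introduced the Lorentzian ansatz (LA), which gives exact firing rate equations for quadratic integrate-and-fire (QIF) neurons. All these derivations end with a residue calculation. They give a finite system when the density of the heterogeneous parameter is rational, with one complex order parameter for each pair of poles~\cite{Skardal,Klinshov}.

The Cauchy density is the simplest choice, but other densities can lead to quite different collective behavior~\cite{Klinshov,PP22,PP24,PM}. Pyragas and Pyragas~\cite{PP22}, whose work is our starting point, derived $n$ exact complex equations for the $q$-Gaussian density with $q=1+1/n$ and integer $n$. They used $n\sim10$ as a substitute for the normal density. Klinshov {\it et al}.~\cite{Klinshov} and Campa~\cite{Campa} approximated the normal density by the reciprocal of a Taylor polynomial, and Gast {\it et al}.~\cite{Gast} recently fitted general densities by Lorentzian mixtures. For phase oscillators there are also closures based on Hermite moments~\cite{LP}, whose error Tokunaga~\cite{Tokunaga} estimated in powers of a small distribution width. To our knowledge, no time-uniform bound on the nonlinear error has been published for these approximations, nor any estimate of how far they are from the best model of the same dimension.

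In this paper we address both questions for QIF neurons. We show that any fit of the \emph{linear} response kernel by $m$ exponentials yields $m$ \emph{nonlinear} mean-field equations with an explicit error bound, valid for large inputs and for all times [Eqs.~\eqref{mf} and \eqref{cert}]. We then bound from below the error of every $m$-dimensional model, whether or not it is based on the LA [Eq.~\eqref{lower}]. The two bounds give the sharp convergence rate for every $q>1$ with finite mean firing rate that is not covered by Ref.~\cite{PP22} [Eqs.~\eqref{generic} and \eqref{half}]. They also give the sharp rate for the normal density when the input range grows with $m$ [Eq.~\eqref{halphen}]. The tools come from Weyl's spectral theory, Hankel operators and rational approximation, and are credited where they are used.

The remaining sections are arranged as follows. Section~\ref{sec:dist} specifies the distributions, and Sec.~\ref{sec:model} defines the network and the error of a reduced model. The mean-field equations are derived in Sec.~\ref{sec:upper} and the lower bound in Sec.~\ref{sec:lower}. Sections~\ref{sec:q} and \ref{sec:normal} evaluate the bounds for the $q$-Gaussian and normal densities. Section~\ref{sec:disc} discusses the results and their limits.

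\section{The class of distributions}
\label{sec:dist}

With $z=(\eta-\bar\eta)/\Delta$, the $q$-Gaussian~\cite{Tsallis} and normal densities of the excitability $\eta$ are
\begin{equation}
g(\eta)\propto(1+z^2)^{-n},\quad n=\frac1{q-1},\qquad\text{and}\qquad g(\eta)\propto e^{-z^2}.
\label{dens}
\end{equation}
A neuron with large $\eta$ fires at a rate of order $\sqrt\eta$. The mean firing rate is therefore finite exactly when $n>3/4$, that is, $q<7/3$. We allow all such real $n$.

Sections~\ref{sec:upper} and \ref{sec:lower} use only the following properties. The density $g$ is real analytic on the real line and continues analytically to a sector $|\arg\eta|\le\vartheta$, $|\eta|\ge\eta_0$, in which
\begin{equation}
g(\eta)=O(|\eta|^{-3/2-\epsilon_0})
\label{G}
\end{equation}
for some $\vartheta,\epsilon_0>0$. Both densities~\eqref{dens} and their finite mixtures have these properties.

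\section{Microscopic model and the error of a reduction}
\label{sec:model}

We measure time in units of the membrane time constant and consider the network of Refs.~\cite{Devalle,PP22} in the limit of infinitely many neurons:
\begin{gather}
\dot V_i=V_i^2+\eta_i+u(t),\label{qif}\\
u=I(t)-JS,\qquad \tau\dot S=-S+R.\label{loop}
\end{gather}
A neuron spikes when $V_i$ reaches $+\infty$ and is then reset to $-\infty$. Here $R$ is the mean firing rate, $S$ is the synaptic activation, $J$ is the coupling strength and $I$ is an external current.

Only the map from the total input $u$ to the rate $R$ needs to be reduced. We call an input admissible if it is piecewise continuous, satisfies $|u|\le M$, and equals a constant $u_-$ before some moment $t_0$. Until $t_0$ the population is stationary. Neurons with $\eta+u_-<0$ are at rest, and the others have the Lorentzian voltage density of half-width $\sqrt{\eta+u_-}$.

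By a model of dimension $m$ we mean any rule that assigns to each admissible input a state $X(t)\in\mathbb R^m$ and an output $\hat R(t)$, subject to two conditions. First, $X(t)$ and the input after time $t$ determine the output after time $t$. Second, $X(t)$ changes continuously when the input is varied on a bounded time interval, in the uniform norm. This includes every well-posed system $\dot X=\Phi(X,u)$, $\hat R=\Psi(X,u)$ that starts from an equilibrium determined by $u_-$. The quantity we wish to find is
\begin{equation}
\E_m(M)=\inf_{\text{models}}\ \sup_{u}\ \sup_t|R(t)-\hat R(t)|.
\end{equation}

\section{Derivation of the mean-field equations and their error}
\label{sec:upper}

The flow of Eq.~\eqref{qif} acts on $V$ by real M\"obius maps, which preserve the family of Lorentzian densities. For our initial states the LA~\cite{MPR} is thus exact. The center and half-width of the voltage density are the real and imaginary parts of the solution of
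\begin{equation}
\dot Z=Z^2+\eta+u,\qquad Z(\eta,t_0)=-\sqrt{-\eta-u_-}.
\label{Z}
\end{equation}
We take the principal root, allow complex $\eta$, and read real $\eta$ as $\eta+i0$. For a reference input level $c$, we put
\begin{equation}
\eta=-c-\kappa^2,\quad a=\Re\kappa>0,\quad p=c-u,\quad Y(\kappa,t)=-Z-\kappa .
\end{equation}
Then Eq.~\eqref{Z} becomes
\begin{equation}
\dot Y=p-2\kappa Y-Y^2.
\label{Y}
\end{equation}

Suppose first that $u\le c$, so that $p\ge0$. We have $Z=-\dot\psi/\psi$, where $\psi$ is the solution of $\ddot\psi=(p+\kappa^2)\psi$ that decays as $t\to-\infty$. Thus $Z$ is the Weyl function~\cite{Teschl} of a Schr\"odinger operator whose potential is minus the past input. Integration by parts gives
\begin{equation}
\dot\psi(t)\bar\psi(t)=\int_{-\infty}^t\left[|\dot\psi|^2+(p+\kappa^2)|\psi|^2\right]dt'.
\end{equation}
After division by $\kappa$ the right-hand side has a positive real part, so $\psi(t)\ne0$. With $P=\int_{-\infty}^t|\psi|^2dt'/|\psi(t)|^2$ and $F=1+Y/\kappa$, the same identity gives
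\begin{equation}
\Im Z=P\Im\eta,\qquad \Re F\ge aP.
\label{pos}
\end{equation}
Hence $Z$ is analytic off $[-c,\infty)$ and maps the upper half-plane to itself. For real $\kappa$, Eq.~\eqref{Z} keeps $Z\le-\kappa$, and so
\[
\partial_\eta Z=\int_{-\infty}^t\exp\Big(2\int_{s}^tZ\,dt'\Big)ds\le\frac1{2\kappa}.
\]
The Herglotz representation of $Z$ therefore has no linear term:
\begin{equation}
Z(\eta,t)-Z(\eta_1,t)=\int\Big(\frac1{y-\eta}-\frac1{y-\eta_1}\Big)d\rho_t(y),
\label{herg}
\end{equation}
where $\rho_t$ is a positive measure on $[-c,\infty)$. Since $\partial_\eta Z=\int(y-\eta)^{-2}d\rho_t$, the choice $\kappa=\sqrt x$ gives
\begin{equation}
\rho_t([-c,-c+x])\le2x^{3/2}\qquad\text{whenever }u\le c.
\label{growth}
\end{equation}

The measure $\rho_t$ is the firing rate resolved in $\eta$. For $\eta>-u_-$ it has the density $\Im Z/\pi$, which is the flux of the Lorentzian through the threshold. For $\eta<-u_-$ all neurons with a given $\eta$ share the real voltage $Z$. Near a spike time $t_*(\eta)$ we have $Z\simeq1/[t_*(\eta)-t]$, so $\rho_t$ has atoms of mass $1/|t_*'(\eta)|$, which is again the flux. There is no atom at $\eta=-u_-$, where $Z$ grows at most like $|\eta+u_-|^{-1/2}$. Consequently,
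\begin{equation}
R(t)=\int g\,d\rho_t .
\label{rate}
\end{equation}

Now let $c$ be arbitrary. Choose $b>0$ such that $g(-c-\kappa^2)$ is analytic in the strip $|\Re\kappa|\le b$. On the upward oriented line $\Re\kappa=b$, define the finite complex measure
\begin{equation}
d\mu_c=\frac{1}{\pi i}\,\kappa\,g(-c-\kappa^2)\,d\kappa .
\end{equation}
Cauchy's theorem in the strip, applied to integrands that are odd in $\kappa$, gives $\int d\mu_c=0$ and $\int(y+c+\kappa^2)^{-1}d\mu_c=g(y)$ for $y>-c-b^2$. Assume that $\sup u<c+b^2$, and integrate Eq.~\eqref{herg} against $\mu_c$. By Eq.~\eqref{G}, the integral of the modulus of its kernel against $|\mu_c|$ is $O(y^{-3/2-\epsilon_1})$ for some $\epsilon_1>0$. Equation~\eqref{growth} then allows us to exchange the integrals, and we obtain the exact formula
\begin{equation}
R(t)=R_c-\int Y(\kappa,t)\,d\mu_c(\kappa),
\label{exact}
\end{equation}
where $R_c=-\int\kappa\,d\mu_c$ is the stationary rate at $u\equiv c$.

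For small $p$, Eqs.~\eqref{Y} and \eqref{exact} give $R\simeq R_c-\int_0^\infty K_c(s)p(t-s)ds$ with the response kernel
\begin{equation}
K_c(s)=\int e^{-2\kappa s}d\mu_c=\frac1\pi\int_{-c}^\infty g(\eta)\sin\big(2s\sqrt{\eta+c}\big)d\eta .
\label{K}
\end{equation}
The second form follows by letting $b\to0$. Its inverse is
\begin{equation}
\sqrt{\eta+c}\;g(\eta)=2\int_0^\infty K_c(s)\sin\big(2s\sqrt{\eta+c}\big)ds .
\label{inv}
\end{equation}
To a kernel $K$ we associate the Hankel operator $(H[K]f)(t)=\int_0^\infty K(t+s)f(s)ds$ on $L^2(0,\infty)$. We write $\sigma_1(c)\ge\sigma_2(c)\ge\cdots$ for the singular values of the compact symmetric operator $H[K_c]$, and $\|\cdot\|_{\tr}$ for the sum of the singular values of an operator.

Take $c=M$ and approximate $K_M$ by a real sum $\hat K(s)=\sum_{j=1}^m\nu_je^{-2\kappa_js}$ with $\Re\kappa_j>0$. Replacing $\mu_M$ in Eq.~\eqref{exact} by $\sum_j\nu_j\delta_{\kappa_j}$ gives the mean-field equations
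\begin{subequations}\label{mf}
\begin{align}
\dot Y_j&=M-u(t)-2\kappa_jY_j-Y_j^2,\qquad j=1,\dots,m,\\
\hat R&=R_M-\sum_{j=1}^m\nu_jY_j,
\end{align}
\end{subequations}
with $Y_j(t_0)=(\kappa_j^2+M-u_-)^{1/2}-\kappa_j$. Complex exponents occur in conjugate pairs, so the real dimension is $m$. A real $\kappa_j$ describes a single neuron that never fires. A repeated exponent, that is, a term $s^ke^{-2\kappa_js}$, is represented by a measure on a small circle around $\kappa_j$. It contributes $\kappa$-derivatives of Eq.~\eqref{Y}, which form a triangular chain as in Ref.~\cite{PP22}.

To bound the error of Eqs.~\eqref{mf}, we first estimate $Y$ for $0\le p\le Q=2M$. The function $\phi=\dot\psi-\kappa\psi=Y\psi$ satisfies $\dot\phi=-\kappa\phi+p\psi$. Solving this equation and using the Cauchy--Schwarz inequality and Eq.~\eqref{pos}, we get
\[
|Y|^2\le\frac{Q^2P}{2a}\le\frac{Q^2}{2a^2}\Big(1+\frac{|Y|}{|\kappa|}\Big).
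\]
If $a|\kappa|\ge Q$, then $\xi=a|Y|/Q$ obeys $2\xi^2\le1+\xi$, and so $a|Y|\le Q$. If $a|\kappa|<Q$, we move horizontally to the right, to the point $\kappa'$ with real part $a'$ at which $a'|\kappa'|=Q$. The function $F$ maps the right half-plane to itself, so the Schwarz--Pick lemma gives $|\partial_\kappa F|\le|F|/a$. Therefore $a|F|$ does not decrease along the way, and
\[
a|Y(\kappa)|\le a|\kappa|\,(|F(\kappa)|+1)\le Q\,(|F(\kappa')|+1)\le2Q+a'|Y(\kappa')| .
\]
In both cases
\begin{equation}
|Y(\kappa,t)|\le 6M/\Re\kappa\qquad\text{for all }t.
\label{bloch}
\end{equation}

Next we show that this growth condition is the one needed to pair $Y$ with a Hankel operator of trace class. This is a half-plane form of one direction of Peller's trace class criterion~\cite{Peller,BW}, which we derive with its constant. Let $\nu$ be a finite complex measure on a half-plane $\Re\kappa\ge b'>0$, such that $K(s)=\int e^{-2\kappa s}d\nu$ is real. Let $Y$ be any analytic function with $a|Y|\le C_Y$, and write $\kappa=a+i\omega$. Closing the contour gives $\int Y(\bar\kappa)(\kappa+\kappa')^{-3}d\omega=\pi Y''(\kappa'+2a)$. We multiply by $4a/\pi$ and integrate over $a>0$, which gives $Y(\kappa')$. All the integrals converge absolutely, so
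\[
\int Yd\nu=\frac4\pi\iint aY(\bar\kappa)D(\kappa)\,da\,d\omega,\qquad
D(\kappa)=\int\frac{d\nu(\kappa')}{(\kappa+\kappa')^3}=4\int_0^\infty s^2K(s)e^{-2\kappa s}ds .
\]
Let $\lambda_j$ and $f_j$ be the eigenvalues and real orthonormal eigenfunctions of $H[K]$. Since $\int_0^s\sqrt{s'(s-s')}\,ds'=\pi s^2/8$, we have
\[
D(\kappa)=\frac{32}\pi\sum_j\lambda_j\Big(\int_0^\infty f_j(s)\sqrt s\,e^{-2\kappa s}ds\Big)^2 .
\]
By Plancherel's theorem, the squared modulus of each bracket has the area integral $\pi\iint f_j^2\,s\,e^{-4as}ds\,da=\pi/4$. Hence $\iint|D|\le8\|H[K]\|_{\tr}$, and
\begin{equation}
\Big|\int Yd\nu\Big|\le\frac{32}\pi C_Y\|H[K]\|_{\tr},\qquad
\|K\|_{L^1}\le\frac{16}\pi\|H[K]\|_{\tr}.
\label{dual}
\end{equation}
The second inequality is the first one for $Y=\int_0^\infty e^{-2\kappa s}\operatorname{sgn}K(s)\,ds$.

Equations~\eqref{exact}, \eqref{bloch} and \eqref{dual} now give our first main result. For every choice of $\hat K$, every admissible input and all times,
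\begin{equation}
|R(t)-\hat R(t)|\le62\,M\,\|H[K_M-\hat K]\|_{\tr}.
\label{cert}
\end{equation}
This is a nonlinear counterpart of the trace norm bounds for linear systems~\cite{GCP}.

A good choice of $\hat K$ is supplied by the Adamyan--Arov--Krein (AAK) theorem~\cite{AAK,Peller}. For a compact Hankel operator $H[K_c]$, there is a unique Hankel operator $H[K^{(m)}]$ of rank at most $m$ at distance $\sigma_{m+1}$ from it in the operator norm. By uniqueness $K^{(m)}$ is real. By Kronecker's theorem it is a sum of at most $m$ decaying exponentials, counted with multiplicity. All singular values of $H[K_c-K^{(m)}]$ are at most $\sigma_{m+1}$, and the $(j+m)$th is at most $\sigma_j$. For any $0<\theta<1$ it follows that
\begin{equation}
\|H[K_c-K^{(m)}]\|_{\tr}\le2m\sigma_{m+1}+\sum_{j>m}\sigma_j\le2\Sigma_\theta\,\sigma_{m+1}^{1-\theta},\qquad
\Sigma_\theta=\sum_j\sigma_j^\theta .
\label{aak}
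\end{equation}

To see that $\Sigma_\theta$ is finite, consider a measure $\nu$ supported in a disc $|\kappa-\kappa_0|\le r|\kappa+\kappa_0|$ with $\kappa_0>0$ and $r<1$. If the transform $\tilde f(\kappa)=\int_0^\infty fe^{-2\kappa s}ds$ has a zero of order $k$ at $\kappa_0$, then $|\tilde f|\le r^k\|f\|_2/\sqrt{4a}$ in this disc. The Hankel operator generated by $\nu$ therefore satisfies
\begin{equation}
\sigma_{k+1}\le r^k\int\frac{d|\nu|}{4a}.
\label{geo}
\end{equation}
By Eq.~\eqref{G}, the tails of the contour of $\mu_c$ can be bent onto two rays inside the right half-plane. We cut the contour into dyadic pieces $|\kappa|\sim2^j$, which admit a common $r$ and have $\int d|\mu_c|/a=O(4^{-j})$. Applying Eq.~\eqref{geo} to the first $k$ pieces and discarding the others gives $\sigma_{k^2+1}(c)=O(r^k+4^{-k})$. Thus $\Sigma_\theta<\infty$ for every $\theta$, and
\begin{equation}
\E_m(M)\le124\,M\,\Sigma_\theta(M)\,\sigma_{m+1}(M)^{1-\theta}.
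\label{upper}
\end{equation}

The estimate carries over to the closed inhibitory network. Let $J\ge0$ and $|I|,|u_-|\le I_0$. By Eqs.~\eqref{growth} and \eqref{rate}, $R$ is bounded by a constant $R_*$ for all inputs $u\le I_0+1$. Put $M=I_0+1+JR_*$, and take Eqs.~\eqref{mf} with an error $\varepsilon$ such that $J\varepsilon<1$. For $t\ge t_0$, close them by $u=I-J\hat S$ and $\tau\,d\hat S/dt=-\hat S+\hat R$, with $\hat S(t_0)\in[0,R_*]$. As long as $-M\le u\le I_0+1$, both $\hat R$ and $\hat S$ stay in $[-\varepsilon,R_*+\varepsilon]$. This keeps $u$ strictly inside its range, so it never leaves. Let $R$ and $S$ be the true responses to this $u$, with $S(t_0)=\hat S(t_0)$. They solve Eqs.~\eqref{qif} and \eqref{loop} with the current $I+J(S-\hat S)$. Hence every such reduced trajectory stays forever within $\varepsilon$, in $R$ and $S$, of an exact network trajectory whose current differs from $I$ by at most $J\varepsilon$.

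\section{Lower bound for the error of an arbitrary model}
\label{sec:lower}

We now construct two past inputs that a given model cannot distinguish, but after which the population fires differently. The use of the Borsuk--Ulam theorem for this purpose follows the theory of nonlinear widths~\cite{DHM}. The difficulty here is that the linear response to these inputs is extremely small, so the nonlinear terms must be controlled relative to that response.

Fix $|c|<M$, and take $b$ as above with $b^2\le M-|c|$. Write $K=K_c$, $H=H[K]$, $\sigma_j=\sigma_j(c)$ and $B=\int d|\mu_c|$, so that $|K(s)|\le Be^{-2bs}$. Fix $0<\theta<1$ and an integer $l>m$ with $\sigma_l>0$.

We first pass from $L^2$ to the uniform norm. The $l$ leading eigenfunctions of $H$ are bounded and continuous. By John's theorem, their real span carries a Euclidean norm with $\|f\|_\infty\le|f|\le\sqrt l\,\|f\|_\infty$. Let $s_1\ge\dots\ge s_l$ be the singular values of $H$ on this span in this norm. The determinant does not depend on the norm, so $\prod_{j\le l} s_j=\prod_{j\le l}\sigma_j$. Restricting $H$ to the null space of $H[K^{(j-1)}]$, which has codimension less than $j$, and using Eqs.~\eqref{dual} and \eqref{aak}, we find
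\[
s_j\le\frac{32}{\pi}\sqrt l\,\Sigma_\theta\sigma_j^{1-\theta}\le\Gamma\sigma_j,\qquad
\Gamma=11\sqrt l\,\Sigma_\theta\,\sigma_l^{-\theta}.
\]
Therefore $s_{m+1}^{l-m}\ge\prod_{j>m}s_j\ge\sigma_l^{l-m}\Gamma^{-m}$. On the span $\mathcal F$ of the first $m+1$ singular vectors we thus have
\begin{equation}
\|Hf\|_\infty\ge\beta\|f\|_\infty,\qquad \beta=l^{-1/2}\sigma_l\,\Gamma^{-m/(l-m)}.
\label{beta}
\end{equation}
We choose the duration and amplitude of the test inputs as
\begin{equation}
T=\frac1b\max\Big\{2,\ \ln\frac{10B}{b\beta}\Big\},\qquad\delta=\frac1{8T^2}.
\label{T}
\end{equation}

Let $p=c-u$ vanish outside $[-T,0]$ and satisfy $|p|\le2\delta\le b^2/16$. We describe the response by Simon's $A$-function~\cite{Simon}, defined by $Y(\kappa,t)=\int_0^\infty A(s,t)e^{-2\kappa s}ds$. With $*$ denoting convolution in the first argument, the integral form of Eq.~\eqref{Y} is the Laplace transform of
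\begin{equation}
A(s,t)=p(t-s)-\int_0^s(A*A)(s',t-s+s')\,ds'.
\label{A}
\end{equation}
In the norm $\|A\|=\int_0^\infty\sup_t|A(s,t)|e^{-bs}ds$, the right-hand side is bounded by $(2\delta+\|A\|^2)/b$. It maps the ball of radius $4\delta/b$ into itself with Lipschitz constant $8\delta/b^2\le1/4$. So Eq.~\eqref{A} has a solution in this ball, which vanishes for $t<-T$ and whose transform is $Y$. Equation~\eqref{exact} becomes
\begin{equation}
R(t)=R_c-\int_0^TK(s)A(s,t)\,ds+e(t),\qquad|e(t)|\le\frac{4\delta B}{b}e^{-bT}.
\label{RA}
\end{equation}

The profile $A(\cdot,0)$ can be prescribed on $[0,T]$. Given a continuous $f$ with $\|f\|_\infty\le\delta$, consider the equation
\[
A(s,t)=f(s-t)+\int_0^{-t}(A*A)(s+t',t+t')\,dt'
\]
on the triangle $-T\le t\le0$, $0\le s\le T+t$. On the ball $|A|\le2\delta$, its integral term is at most $4\delta^2T^2=\delta/2$ and has Lipschitz constant $4\delta T^2=1/2$. There is thus a unique solution in this ball, and it depends continuously on $f$. Define $p_f(t)=A(0,t)$ on $[-T,0]$ and $p_f=0$ elsewhere. Following the lines $s-t=\text{const}$ shows that $A$ satisfies Eq.~\eqref{A} with $p=p_f$ on the triangle. That equation is closed on the triangle and is of Volterra type in $s$, so its solution there is unique. The admissible input $u=c-p_f$ therefore produces $A(s,0)=f(s)$ for $s\le T$.

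For $t>0$ we have $p=0$, and Eq.~\eqref{Y} is solved by
\[
Y(\kappa,t)=\frac{e^{-2\kappa t}\,Y(\kappa,0)}{1+Y(\kappa,0)\,(1-e^{-2\kappa t})/(2\kappa)} .
\]
The factor $(1-e^{-2\kappa t})/(2\kappa)$ is the transform of the indicator $1_{[0,t]}$. We expand the fraction for large $\Re\kappa$, invert the transform, and substitute into Eq.~\eqref{RA}. With $H_T=H[K1_{[0,T]}]$ and $w_t=(f1_{[0,T]})*1_{[0,t]}$, this gives
\begin{equation}
R_f(t)=R_c-\sum_{j\ge0}(-1)^j\,H_T\big(f*w_t^{*j}\big)(t)+e(t),\qquad0\le t\le T,
\label{series}
\end{equation}
where $\|w_t\|_{L^1}\le\delta T^2=1/8$.

The Hankel structure now controls the nonlinear terms. For any integrable $w$,
\[
H_T(f*w)(t)=\int_0^\infty w(s)\,(H_Tf)(t+s)\,ds .
\]
The $j$th term of Eq.~\eqref{series} is therefore at most $8^{-j}\|H_Tf\|_\infty$, however small $\|H_Tf\|_\infty$ may be. Only even $j$ contribute to $R_f-R_{-f}$, and $8^{-2}+8^{-4}+\dots=1/63$. The function $H_Tf$ is continuous, vanishes for $t\ge T$, and differs from $Hf$ by at most $\delta Be^{-2bT}/(2b)$. For $f\in\mathcal F$ with $\|f\|_\infty=\delta$, Eqs.~\eqref{beta} and \eqref{T} then give
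\[
\sup_{t>0}|R_f-R_{-f}|\ge\delta\Big(\frac{124}{63}\beta-\frac{9B}{b}e^{-bT}\Big)\ge\delta\beta .
\]

These functions $f$ form an $m$-dimensional sphere. For any model of dimension $m$, the state $X(0)$ is a continuous map of this sphere into $\mathbb R^m$. By the Borsuk--Ulam theorem, some pair $\pm f$ gives the same state. The two inputs agree for $t>0$, and hence so do the two model outputs. For one of the two inputs the error must be at least $\delta\beta/2$. This is our second main result:
\begin{equation}
\E_m(M)\ge\frac{\beta}{16T^2},
\label{lower}
\end{equation}
with $\beta$ and $T$ given by Eqs.~\eqref{beta} and \eqref{T}.

For fixed $g$, $M$ and $|c|<M$, the bounds can be simplified. Given $\epsilon>0$, take $l=\lceil(1+\epsilon)m\rceil$, use $l\le\Sigma_\theta\sigma_l^{-\theta}$, and choose $\theta$ small. Equations~\eqref{upper} and \eqref{lower} become
\begin{equation}
C^{-1}\,\sigma_{\lceil(1+\epsilon)m\rceil}(c)^{1+\epsilon}\le\E_m(M)\le C\,\sigma_{m+1}(M)^{1-\epsilon},
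\label{two}
\end{equation}
where $C$ does not depend on $m\ge1$. In this sense, the nonlinear reduction requires as many variables as the reduction of the linear response.

\section{Convergence rates for $q$-Gaussian distributions}
\label{sec:q}

For a $q$-Gaussian, $g(-c-\kappa^2)$ has two singular points $\kappa_*$ and $\bar\kappa_*$ in the right half-plane, where $\kappa_*^2=-c-\bar\eta+i\Delta$. We fold both tails of the contour of $\mu_c$ onto a real ray $\kappa\ge\kappa_0$ with large $\kappa_0$. Since $g$ behaves like $\eta^{-2n}$, the two continuations differ from the positive density on this ray by the factors $e^{\pm2\pi in}$. Hence
\begin{equation}
K_c(s)=K_0(s)\pm\frac2\pi\sin(2\pi n)\int_{\kappa_0}^\infty\kappa\,g(-c-\kappa^2)\,e^{-2\kappa s}d\kappa ,
\label{split}
\end{equation}
where the sign is immaterial and $K_0$ comes from a compact contour in the right half-plane. By Eq.~\eqref{geo}, the singular values of $H[K_0]$ decay geometrically. For integer $n$ only two poles of order $n$ remain, and Eqs.~\eqref{mf} with $m=2n$ are equivalent to the exact equations of Ref.~\cite{PP22}.

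Suppose that $2n$ is not an integer. The weight in Eq.~\eqref{split} lies between two positive multiples of $\kappa^{-\alpha}$, where $\alpha=4n-1$. After rescaling $\kappa$, we therefore need the eigenvalues $\lambda_m$ of the positive form $\int_1^\infty\kappa^{-\alpha}|\tilde f(\kappa)|^2d\kappa$ on $L^2(0,\infty)$. Asymptotics of this kind go back to Widom~\cite{Widom}, and we include a derivation to fix the constant. Put $\kappa=e^x$ and
\[
\varphi(x)=2\ln\coth\frac{|x|}2,\qquad\int_{-\infty}^\infty\varphi\,dx=\pi^2,\qquad
d(x)=\frac{\alpha}{\pi^2}\max(L-x,0).
\]

For an upper bound, choose points $x_j\in[-\sqrt L,L]$ whose counting function differs from $\int d\,dx$ by at most one. Their number is $m\sim\alpha L^2/(2\pi^2)$. The Blaschke product $\mathcal B$ with zeros $e^{x_j}$ satisfies $|\mathcal B(e^x)|^2=\exp[-\sum_j\varphi(x-x_j)]$. Approximating $\varphi$ from below by bounded, compactly supported functions of bounded variation gives $\sum_j\varphi(x-x_j)\ge\pi^2d(x)-o(L)$, uniformly for $x\ge0$. Thus $\kappa^{-\alpha}|\mathcal B|^2\le e^{-\alpha L+o(L)}$ for $\kappa\ge1$. If $\tilde f$ vanishes at the $m$ zeros, then $\tilde f=\mathcal B\tilde h$ with $\|h\|_2=\|f\|_2$. Hilbert's inequality gives $\int_0^\infty|\tilde h|^2d\kappa\le\frac\pi2\|h\|_2^2$, so $\lambda_{m+1}\le e^{-\alpha L+o(L)}$, that is,
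\begin{equation}
\ln\lambda_m\le-\pi\sqrt{2\alpha m}+o(\sqrt m).
\label{wup}
\end{equation}

For a lower bound, note that the $\lambda_j$ are also the eigenvalues of the kernel $e^{-\alpha(x+x')/2}/\{4\cosh[(x-x')/2]\}$ on $x,x'>0$. Fredholm's formula and Cauchy's determinant give
\[
\sum_{j_1<\dots<j_m}\lambda_{j_1}\cdots\lambda_{j_m}
=\frac1{4^mm!}\int_{(0,\infty)^m}\exp\Big[-\alpha\sum_ix_i-\sum_{i<j}\varphi(x_i-x_j)\Big]d^mx .
\]
The left-hand side is at most $(\lambda_1\cdots\lambda_m)^{1-\theta}(\sum_j\lambda_j^\theta)^m$. On the right we take $\alpha L=\pi\sqrt{2\alpha m}$, so that $d/m$ is a probability density on $[0,L]$, bounded by one for large $m$. We insert this density in each variable and apply Jensen's inequality, followed by Young's inequality for the pair term. Up to $O(m\ln m)$, the logarithm of the right-hand side is at least
\[
-\alpha\int_0^Lx\,d(x)\,dx-\frac{\pi^2}2\int_0^Ld(x)^2dx=-\frac23\,\pi\sqrt{2\alpha}\;m^{3/2}.
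\]
Since $\theta$ is arbitrary, $\sum_{j\le m}\ln\lambda_j\ge-\sum_{j\le m}\pi\sqrt{2\alpha j}-o(m^{3/2})$. We apply this with $\lceil(1+\epsilon)m\rceil$ terms, bound the first $m$ of them by Eq.~\eqref{wup}, and bound the others by $\ln\lambda_m$. Letting $\epsilon\to0$ shows that Eq.~\eqref{wup} is an equality.

The term $K_0$ does not change this result, because $H[K_0]$ lies within $e^{-\mathrm{const}\,m^{3/4}}$ of an operator of rank $m^{3/4}$. So $\ln\sigma_m(c)\sim-\pi\sqrt{2\alpha m}$ for every $c$, and Eq.~\eqref{two} yields, for every $M>0$,
\begin{equation}
\lim_{m\to\infty}\frac{\ln\E_m(M)}{\sqrt m}=-\pi\sqrt{2(4n-1)},\qquad n>\tfrac34,\quad 2n\notin\mathbb Z .
\label{generic}
\end{equation}

For half-integer $n$ the integral in Eq.~\eqref{split} drops out. The transform $\chi(\kappa)=\int_0^\infty K_c\,e^{-2\kappa s}ds$ is then analytic on the closed right half-plane, including infinity. By Eq.~\eqref{inv}, it continues to the left half-plane as
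\[
\chi(\kappa)=\chi(-\kappa)-\kappa\,g(-c-\kappa^2),
\]
and has there exactly two branch points, $-\kappa_*$ and $-\bar\kappa_*$.

Let $e_m$ be the least uniform error of approximating $\chi$ on the closed right half-plane by rational functions of degree $m$. We use the Gonchar--Stahl theorem~\cite{GR,Rakh,BSY}. It applies to a function analytic on a closed disc of the Riemann sphere that continues along all paths in the complementary disc avoiding finitely many branch points. It states that $\lim m^{-1}\ln e_m=-2/\mathcal C$, where $\mathcal C$ is the least capacity of a condenser formed by the disc and a cut that makes the function single valued. For a connected cut, $1/\mathcal C$ is the logarithm of the ratio of the radii of the conformally equivalent annulus.

In our case every cut must join the two branch points. By Gr\"otzsch's theorem~\cite{LV} the best cut is the hyperbolic geodesic, for which $1/\mathcal C=\frac\pi2\mathbf K(\sqrt{1-k^2})/\mathbf K(k)$. Here $\mathbf K(k)$ is the complete elliptic integral of modulus $k$, and $k=\sin\arg\kappa_*$ is the pseudohyperbolic distance between the two points. The norm of a Hankel operator is at most the supremum of its symbol, so $\sigma_{m+1}\le e_m$. Equations~\eqref{dual} and \eqref{aak} give $e_m\le11\Sigma_\theta\sigma_{m+1}^{1-\theta}$. Hence $\sigma_m$ and $e_m$ have the same exponential rate. Letting $c\to M$ in Eq.~\eqref{two}, we obtain for $n=\frac32,\frac52,\dots$
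\begin{equation}
\lim_{m\to\infty}\frac{\ln\E_m(M)}{m}=-\pi\,\frac{\mathbf K(\sqrt{1-k^2})}{\mathbf K(k)},\qquad
k^2=\frac12+\frac{\bar\eta+M}{2\sqrt{(\bar\eta+M)^2+\Delta^2}} .
\label{half}
\end{equation}

\section{Convergence rate for the normal distribution}
\label{sec:normal}

Gonchar and Rakhmanov~\cite{GR} proved that the best real rational approximant $r_k$ of degree $k$ to $e^{-x}$ on $[0,\infty)$ has the uniform error
\begin{equation}
\varepsilon_k=\Lambda^{-k+o(k)},\qquad\Lambda\approx9.28903,
\label{ninth}
\end{equation}
where $1/\Lambda$ is Halphen's constant. In this section we omit the fixed normalization of $g=e^{-z^2}$, and constants may depend on $\bar\eta$ and $\Delta$.

To make the approximant decay, put $h=r_k(z^2)/[1+(z^2/x_0)^j]$ with $x_0=\Lambda^{k/j}$. This function has degree at most $2k+2j$, and on the real line
\[
(1+z^2)\,|g-h|\le(1+x_0)\,\varepsilon_k+C_j\Lambda^{-k}.
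\]
Letting $j$ grow slowly with $k$, we obtain for each $m$ a function $h$ of degree at most $m$ with $(1+z^2)|g-h|\le\Lambda^{-m/2+o(m)}$. Its residues sum to zero. By Eq.~\eqref{herg}, $\hat R=\int h\,d\rho_t$ is then a linear combination of the values of $Z$ at the poles of $h$, and of its derivatives at multiple poles. This is a model of the form~\eqref{mf}, and in the variables $Z$ it does not depend on $M$. Equations~\eqref{growth} and \eqref{rate} bound its error:
\begin{equation}
\E_m(M)\le(1+M)^{3/2}\,\Lambda^{-m/2+o(m)},
\label{gup}
\end{equation}
where $o(m)$ is independent of $M$.

The same $h$ controls the singular values. By Eq.~\eqref{K} and Plancherel's theorem, $\|H[K_c]\|\le\sup_{\eta>-c}\sqrt{\eta+c}\,|g|$, and the same holds with $g-h$ in place of $g$. Equation~\eqref{inv} associates the kernel $e^{-2\kappa s}$ with the fraction $(\eta+c+\kappa^2)^{-1}$, so $h$ generates an operator of rank at most $m$. It follows that
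\begin{equation}
\sigma_{m+1}(c)\le\sqrt{1+|c|}\;\Lambda^{-m/2+o(m)},\qquad\Sigma_\theta(c)\le C_\theta\sqrt{1+|c|}.
\label{gsig}
\end{equation}
Conversely, Eqs.~\eqref{inv}, \eqref{dual} and \eqref{aak} turn $K^{(l-1)}$ into a real rational function $h$ of degree less than $l$ with
\begin{equation}
|g-h|\le21\,\Sigma_\theta(c)\,\sigma_l(c)^{1-\theta}\qquad\text{for }\eta\ge1-c.
\label{gconv}
\end{equation}

It remains to limit the accuracy of rational approximation on a half-line. Fix $\gamma>0$. Suppose that, for infinitely many $l$, a real rational function $h$ of degree at most $l$ satisfies $|h-e^{-z^2}|\le\varepsilon=e^{-\gamma l}$ for $z\ge-L$. With $z_0=\sqrt{\gamma l}$, we have $|h|\le2\varepsilon$ on the ray $[z_0,\infty)$. By the maximum principle, $\ln(|h|/2\varepsilon)$ is at most the sum, over the poles $\zeta$ of $h$, of the Green functions of the complement of this ray. On the circle $|z-z_0|=y$, each of them is at most $\ln\coth\big(\frac14\big|\ln(y/|\zeta-z_0|)\big|\big)$. The integral of this expression with respect to $dy/y$ equals $\pi^2$. This averaging argument, in the manner of Newman~\cite{Newman}, gives
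\begin{equation}
\int_0^\infty\ln^+\Big(\max_{|z-z_0|=y}\frac{|h|}{2\varepsilon}\Big)\frac{dy}y\le\pi^2l .
\label{newman}
\end{equation}

If $L$ is fixed, we use the points $z=z_0-y$ with $1\le y\le z_0-|L|$. For large $l$ we have $|h|\ge e^{-z^2}/2$ there, so the logarithm in Eq.~\eqref{newman} is at least $y(2z_0-y)-\ln4$. The integral is then at least $[3/2-o(1)]z_0^2$, and $\gamma\le2\pi^2/3$.

If $L/\sqrt l\to\infty$, Eq.~\eqref{newman} provides a radius $y\in[2z_0,L]$ such that
\[
|h|\le2\varepsilon\exp\big[\pi^2l/\ln(L/2z_0)\big]=\varepsilon e^{o(l)}
\]
on the corresponding circle. Write $h=h_1+h_2$, where $h_1$ is the sum of the principal parts at the poles inside the circle. By Grigoryan's theorem~\cite{Grig}, the holomorphic part of a function with at most $l$ poles in a disc is bounded by $Cl$ times the maximum of the function on the boundary. Hence $|h_2|\le\varepsilon e^{o(l)}$ inside the circle and $|h_1|\le\varepsilon e^{o(l)}$ outside it. The real diameter of the circle contains $[-z_0,z_0]$ and lies in $[-L,\infty)$. So $h_1$ approximates $e^{-z^2}$ on the whole real line with error $\varepsilon e^{o(l)}$.

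This error cannot be less than $\varepsilon_k$ with $k=\lfloor l/2\rfloor$. Indeed, if $r_k$ has exact degree $k-j$, then by Chebyshev's theorem its error alternates at $2k+2-j$ points of $[0,\infty]$. A better $h_1$ would make $h_1(z)-r_k(z^2)$ vanish at least $2k+1-j$ times on each half-axis, whereas the degree of this difference is at most $4k+1-2j$. Equation~\eqref{ninth} now gives $\gamma\le\frac12\ln\Lambda$.

We apply these two conclusions to Eq.~\eqref{gconv}. For fixed $c$, the first gives $\ln\sigma_l(c)\ge-2\pi^2l/3-o(l)$. By Eqs.~\eqref{two} and \eqref{gup}, for every fixed $M>0$,
\begin{equation}
e^{-2\pi^2m/3-o(m)}\le\E_m(M)\le\Lambda^{-m/2+o(m)}.
\label{fixed}
\end{equation}
Now let $M=M_m$ grow so that $M_m/\sqrt m\to\infty$ and $\ln M_m=o(m)$. Take $c=M/2$, $b=M^{-1/2}$ and $l=\lceil(1+\epsilon)m\rceil$. On the line $\Re\kappa=b$ we have $(\Im\eta)^2=4\Re\eta/M+O(1)$, so $B=O(1)$. By Eq.~\eqref{gsig}, $\Sigma_\theta=e^{o(m)}$, and the second conclusion gives $\sigma_l(c)\ge\Lambda^{-l/2-o(m)}$. Equations~\eqref{beta} and \eqref{T} then give $\beta\ge\Lambda^{-(1+\theta/\epsilon)l/2-o(m)}$ and $T=e^{o(m)}$. We insert these in Eq.~\eqref{lower} and let first $\theta$ and then $\epsilon$ tend to zero. Together with Eq.~\eqref{gup}, this proves
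\begin{equation}
\lim_{m\to\infty}\E_m(M_m)^{2/m}=\frac1\Lambda\approx\frac1{9.28903}.
\label{halphen}
\end{equation}
In particular, $\Lambda$ in Eq.~\eqref{gup} cannot be replaced by a larger number, even if $(1+M)^{3/2}$ is replaced by any other power of $1+M$.

\section{Discussion}
\label{sec:disc}

We have shown that the linear response of a QIF population determines how far its nonlinear dynamics can be reduced. Fitting the kernel~\eqref{K} by exponentials is a standard problem of linear systems theory. Any such fit gives the mean-field equations~\eqref{mf} together with the error bound~\eqref{cert}. The AAK fit is optimal among all continuous models in the sense of Eq.~\eqref{two}.

This extends the reduction of Ref.~\cite{PP22} from the discrete indices $q=1+1/n$ to the whole range $1\le q<7/3$. Away from those indices the equations are approximate, as the lower bound shows they must be. The cost depends on the arithmetic of $n$. When $2n$ is not an integer, an accuracy $\varepsilon$ requires asymptotically $\ln^2(1/\varepsilon)/[2\pi^2(4n-1)]$ real variables. For half-integer $n$ and for the normal density, the number is of order $\ln(1/\varepsilon)$.

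For the normal density, the $q$-Gaussian substitute with $m=2n$ variables has a density error of order $1/m$. The reciprocal Taylor polynomial used in Ref.~\cite{Klinshov} has a density error of about $2^{-m/2}$~\cite{CMV}. The equations of Sec.~\ref{sec:normal} have the error $\Lambda^{-m/2+o(m)}$ in the firing rate itself, uniformly in time.

Several limits should be noted. For the normal density at fixed $M$, Eq.~\eqref{fixed} shows that the optimal error is exponentially small but only brackets the exponent. The lower bound concerns the map from the total input to the firing rate, and a model designed for a single attractor of a closed network may need fewer variables. We assumed a stationary initial state and no noise, and we did not treat the compactly supported $q$-Gaussians with $q<1$. Finally, the rates are asymptotic. For a particular small $m$, the guaranteed accuracy should be evaluated from Eq.~\eqref{cert}.

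\end{document}
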